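\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\Cox{\hfill \Box}
\def\pmax{p_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Insertion tolerance, rigidity and movability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broman, H\"aggstr\"om and Steif asked whether every uniformly insertion
tolerant measure on $\{0,1\}^S$ is rigid. We prove that it is, with optimal
constants, and extend their main theorem to a chain of five strict
implications. For translation invariant downwards FKG measures we prove a
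converse: such a measure is rigid exactly when all its thinnings are uniformly
insertion tolerant. We also show that the upper invariant measure of the
supercritical contact process on $\Z^d$ is never rigid, while any two of these
measures form an upwards movable pair.
\end{abstract}

\section{Introduction}\label{intro}

Movability, introduced by Broman and Steif \cite{BS}, expresses that a
stochastic domination holds with room to spare. Broman, H\"aggstr\"om and Steif
\cite{BHS} compared it with insertion tolerance and extractability. Their main
theorem decides all implications between four properties except one, and two
further questions are raised in their last section. Here we answer all three
questions, and then examine how far the hypothesis of insertion tolerance can
be relaxed. (Results in \cite{BHS}, \cite{Lig} and \cite{LS} are numbered as in
the arXiv versions.)

Throughout, $S$ is a nonempty countable set, measures are probability measures
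on $\{0,1\}^S$, and $\pi_p$ is product measure with density $p$. For
$\epsilon\in(0,1)$, the {\bf thinning} $\mu^{(-,\epsilon)}$ is the law of
$\min(X,Z)$, where $X$ and $Z$ are independent with laws $\mu$ and
$\pi_{1-\epsilon}$. The {\bf sprinkling} $\mu^{(+,\epsilon)}$ is the law of
$\max(X,Z)$, where now $Z$ has law $\pi_\epsilon$. We write $\mu\preceq\mu'$ if
$\mu(f)\le\mu'(f)$ for all continuous increasing $f$. By Strassen's theorem,
the inequality then holds for all bounded measurable increasing $f$. The
relation $\preceq$ is preserved by thinning, sprinkling, mixtures and weak
limits. Put
\[
\pmax(\mu):=\max\{p:\pi_p\preceq\mu\}.
\]

\begin{definition}
A pair $(\mu_1,\mu_2)$ is {\bf downwards movable} if
$\mu_1\preceq\mu_2^{(-,\epsilon)}$ for some $\epsilon>0$, and {\bf upwards
movable} if $\mu_1^{(+,\epsilon)}\preceq\mu_2$ for some $\epsilon>0$. A measure
$\mu$ is {\bf rigid} if $(\pi_{\pmax(\mu)},\mu)$ is not downwards movable, that
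is, if $\pmax(\mu^{(-,\epsilon)})<\pmax(\mu)$ for all $\epsilon\in(0,1)$.
\end{definition}

\begin{definition}
A measure $\mu$ is {\bf $\alpha$-insertion tolerant} if
$\mu(\sigma(s)=1\,|\,\sigma(S\setminus s))\ge\alpha$ a.s.\ for every $s\in S$.
The largest such $\alpha$ is denoted by $\alpha(\mu)$, and $\mu$ is
{\bf uniformly insertion tolerant} if $\alpha(\mu)>0$. It is {\bf uniformly
upwards extractable} if $\mu=\nu^{(+,\epsilon)}$ for some measure $\nu$ and
some $\epsilon>0$.
\end{definition}

A mixture of $\alpha$-insertion tolerant measures is $\alpha$-insertion
tolerant. Also, by conditioning on both $X$ and $Z$ outside $s$, one sees that
\begin{equation}\label{easy}
\alpha(\mu^{(-,\epsilon)})\ge(1-\epsilon)\alpha(\mu)
\quad\mbox{and}\quad \alpha(\mu^{(+,\epsilon)})\ge\epsilon .
\end{equation}
In our main result, the labels (I)--(IV) are those of \cite{BHS}.

\begin{theorem}\label{main}
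For a measure $\mu$ on $\{0,1\}^S$, consider the following properties.
\begin{description}
\item{\rm (I)} $\mu$ is uniformly upwards extractable.
\item{\rm (II)} $\mu$ is uniformly insertion tolerant.
\item{\rm (II$'$)} $\mu^{(-,\epsilon)}$ is uniformly insertion tolerant for
every $\epsilon\in(0,1)$.
\item{\rm (III$'$)} For every $\epsilon\in(0,1)$ there is a $\delta>0$ with
$(\mu^{(-,\epsilon)})^{(+,\delta)}\preceq\mu$.
\item{\rm (III)} $\mu$ is rigid.
\item{\rm (IV)} $\pmax(\mu)>0$.
\end{description}
Then
\[
{\rm (I)}\Rightarrow{\rm (II)}\Rightarrow{\rm (II')}\Rightarrow{\rm (III')}
\Rightarrow{\rm (III)}\Rightarrow{\rm (IV)}.
\]
Each of the five converses fails for some translation invariant measure on
$\{0,1\}^{\Z}$.
\end{theorem}

The implications (I) $\Rightarrow$ (II) $\Rightarrow$ (IV) and
(I) $\Rightarrow$ (III$'$) $\Rightarrow$ (III) $\Rightarrow$ (IV) were proved in
\cite{BHS}, where it was also shown that (II) does not imply (I), that (IV) does
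not imply (III), and that (III$'$) does not imply (II). The three questions left
open there are whether (II) implies (III) (after Theorem 1.5), whether (II)
implies (III$'$), and whether (III) implies (III$'$) (both after Lemma 6.2). The
answers are yes, yes and no.

The positive answers come from a short resampling argument, which gives the
best possible constants.

\begin{theorem}\label{sharp}
Let $\alpha,\epsilon\in(0,1)$, let $\mu$ be $\alpha$-insertion tolerant, and
put $p=\pmax(\mu)$. Then
\begin{equation}\label{key}
(\mu^{(-,\epsilon)})^{(+,\delta)}\preceq\mu
\quad\mbox{for}\quad \delta=\frac{\alpha\epsilon}{1-\alpha+\alpha\epsilon},
\end{equation}
and
\begin{equation}\label{bounds}
(1-\epsilon)p\le\pmax(\mu^{(-,\epsilon)})\le
\min\Big\{1-\epsilon,\ p-\epsilon\,\frac{\alpha(1-p)}{1-\alpha}\Big\}.
\end{equation}
The value of $\delta$ cannot be increased. If $S$ is infinite and
$\alpha\le p<1$, the bounds in {\rm(\ref{bounds})} are the infimum and the
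supremum of $\pmax(\mu^{(-,\epsilon)})$ over all $\alpha$-insertion tolerant
$\mu$ with $\pmax(\mu)=p$.
\end{theorem}

Recall that a measure is {\bf associated} if increasing events are positively
correlated. It is {\bf downwards FKG} if it is associated conditionally on
$\sigma(V)\equiv0$, for every finite $V$ for which this event has positive
probability. The closest earlier result to Theorem \ref{sharp} is
\cite[Theorem 1.7]{BHS}, which states that (II) implies (III) for translation
invariant downwards FKG measures on $\{0,1\}^{\Z^d}$. For this class we can
compute the effect of thinning exactly, and so characterize rigidity.

\begin{theorem}\label{FKG}
Let $\mu\ne\pi_1$ be a translation invariant downwards FKG measure on
$\{0,1\}^{\Z^d}$, and put $\alpha_u=\alpha(\mu^{(-,u)})$. For all
$\epsilon\in(0,1)$,
\begin{equation}\label{formula}
1-\pmax(\mu^{(-,\epsilon)})=(1-\pmax(\mu))
\exp\int_0^\epsilon\frac{\alpha_u}{(1-u)(1-\alpha_u)}\,du .
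\end{equation}
Moreover, {\rm (II$'$)}, {\rm (III$'$)} and {\rm (III)} are equivalent for such
$\mu$.
\end{theorem}

One might hope that (IV) is enough for rigidity in this class. It is not, and
the counterexample is the model that motivated the subject. In the contact
process on a graph, a $1$ becomes a $0$ at rate $1$, and a $0$ becomes a $1$ at
rate $\lambda$ times the number of neighbouring $1$'s. Let $\mu_\lambda$ be its
upper invariant measure. On $\Z^d$ there is a critical value $\lambda_c$ such
that $\mu_\lambda=\pi_0$ iff $\lambda\le\lambda_c$; see \cite{SIS}. Van den
Berg, H\"aggstr\"om and Kahn \cite{BHK} proved that $\mu_\lambda$ is downwards
FKG, and Liggett and Steif \cite[Corollary 4.1]{LS} proved that
$\pmax(\mu_\lambda)>0$ for $\lambda>\lambda_c$.

\begin{theorem}\label{contact}
Consider the contact process on $\Z^d$, $d\ge1$.
\begin{description}
\item{\rm (a)} If $\lambda>\lambda_c$, then $\mu_\lambda$ is not rigid. In
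fact, $\pmax(\mu_\lambda^{(-,\epsilon)})=\pmax(\mu_\lambda)$ for every
$\epsilon\in(0,1)$ with $\epsilon\le1/(2d\lambda)$.
\item{\rm (b)} For $0<\lambda_1<\lambda_2$, the pair
$(\mu_{\lambda_1},\mu_{\lambda_2})$ is upwards movable iff
$\lambda_2>\lambda_c$.
\end{description}
\end{theorem}

It was known that $\mu_\lambda$ fails (II); see \cite[Section 2]{LS} for $d=1$
and Bethuelsen and Forsstr\"om \cite[Proposition 4.1]{BF} for general $d$. By
Theorem \ref{main}, part (a) is a stronger statement. The nonrigid examples
with $\pmax>0$ in \cite{BHS} were instead built from specially designed blocks.
Part (b) is the counterpart of \cite[Theorem 1.11]{BS}, according to which
these pairs are downwards movable. Because of (a), it cannot be deduced from
that theorem by means of (III$'$), and a separate argument is needed.

Property (III$'$) is characterized for arbitrary measures in Proposition
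\ref{pairs}. We do not obtain a characterization of rigidity itself outside
the class in Theorem \ref{FKG}.

Section \ref{examples} contains the counterexamples. Theorem \ref{sharp} is
proved in Section \ref{tolerance}, Theorems \ref{FKG} and \ref{contact}(a) in
Section \ref{rigidity}, and Theorem \ref{contact}(b) in Section \ref{upwards}.
Section \ref{proofmain} assembles the proof of Theorem \ref{main}.

\section{Basic examples}\label{examples}

Given a measure $\rho$ on $\{0,1\}^k$, cut $\Z$ into intervals of length $k$
with a uniformly random phase, and fill the intervals with independent samples
from $\rho$. Call the resulting translation invariant measure $\rho^*$. The map
$\rho\mapsto\rho^*$ commutes with thinning and preserves $\preceq$, and
$\alpha(\rho^*)\ge\alpha(\rho)$. We also use the upper density
$D(\sigma)=\limsup_n n^{-1}\sum_{i=1}^n\sigma(i)$. This is an increasing
function which does not depend on any single coordinate.

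Our first measure is taken from \cite[Example 6.3]{BHS}.

\begin{example}\label{ex1}
{\rm Let $\rho$ be uniform on $\{(0,0),(1,1)\}$ and let $\mu=\rho^*$. On the
event $\{\sigma(1)=0,\sigma(2)=1\}$ we have $\sigma(0)=0$ a.s., so (II) fails.
On the other hand, $\rho^{(-,\epsilon)}$ gives positive mass to all four
configurations, so (II$'$) holds.} $\Cox$
\end{example}

The second measure fails (II$'$), although it can be approximated from below by
uniformly insertion tolerant measures.

\begin{example}\label{ex2}
{\rm For $k\ge2$, define $\rho_k$ on $\{0,1\}^k$ as follows. With probability
$k^{-2}$ all coordinates are $1$, and otherwise there is a single $0$, at a
uniformly chosen position. Let
\[
\mu=\sum_{k\ge2}2^{1-k}\rho_k^*,
\]
and fix $\epsilon\in(0,1)$.

Choose $m$ such that $(1-\epsilon)^k\le k^{-2}$ for $k\ge m$. For such $k$, the
number of $0$'s under $\pi_{1-\epsilon}$ stochastically dominates that under
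$\rho_k$. Both measures are exchangeable, so $\pi_{1-\epsilon}\preceq\rho_k$.
Clearly also $\rho_k^{(-,\epsilon)}\preceq\pi_{1-\epsilon}$. Let $\nu$ be the
mixture obtained from $\mu$ by replacing $\rho_k^*$ with $\pi_{1-\epsilon}$ for
all $k\ge m$. Then
\begin{equation}\label{sandwich}
\mu^{(-,\epsilon)}\preceq\nu\preceq\mu .
\end{equation}
Since $\alpha(\rho_k)>0$ for each of the finitely many $k<m$, the measure $\nu$
is uniformly insertion tolerant.

Under the thinning of $\rho_k^*$, the density $D$ is a.s.\ equal to
$d_k=(1-\epsilon)(1-k^{-1}+k^{-3})$, and these numbers are distinct. Let $E_k$
be the event that $D=d_k$ and $\sigma\equiv1$ on $[-k,k]\setminus\{0\}$. It has
positive $\mu^{(-,\epsilon)}$-probability and does not depend on $\sigma(0)$.
Conditioning further on the phase, we find that
\[
\mu^{(-,\epsilon)}(\sigma(0)=1\,|\,E_k)
=\frac{(1-\epsilon)k^{-2}}{k^{-2}+(1-k^{-2})/k}\le\frac1k .
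\]
Hence $\alpha(\mu^{(-,\epsilon)})=0$, and (II$'$) fails.} $\Cox$
\end{example}

The third measure is rigid but fails (III$'$).

\begin{example}\label{ex3}
{\rm Let $\nu$ be a translation invariant measure on $\{0,1\}^\Z$ which is not
rigid and has $r:=\pmax(\nu)>0$. One exists by \cite[Theorem 4.2]{BHS}, or by
Theorem \ref{contact}(a). Note that $r<1$. Take $p\in(0,r)$ and put
$\mu=\frac12\pi_p+\frac12\nu$.

We have $\pi_p\preceq\mu$. Under $\mu^{(-,\epsilon)}$, the event
$D=(1-\epsilon)p$ has probability at least $\frac12$, and so
$\pmax(\mu^{(-,\epsilon)})\le(1-\epsilon)p<\pmax(\mu)$. Thus $\mu$ is rigid.

Now choose $\epsilon$ with $\pi_r\preceq\nu^{(-,\epsilon)}$, and suppose that
$(\mu^{(-,\epsilon)})^{(+,\delta)}\preceq\mu$ for some $\delta>0$. Then
$\frac12\pi_0+\frac12\pi_{r'}\preceq\mu$, where $r'=r+\delta(1-r)>r$. For an
increasing event $A$, apply this to the increasing event $A\cap\{D>p\}$, which
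is $\pi_p$-null. The result is $\pi_{r'}(A)\le\nu(A)$. Hence
$\pi_{r'}\preceq\nu$, contrary to the definition of $r$.} $\Cox$
\end{example}

\section{Uniform insertion tolerance and movability}\label{tolerance}

Besides Theorem \ref{sharp}, we prove in this section that (III$'$) is exactly
the condition under which downwards movability implies upwards movability.

\begin{proposition}\label{pairs}
For any measure $\mu$, the following are equivalent.
\begin{description}
\item{\rm (i)} $\mu$ satisfies {\rm (III$'$)}.
\item{\rm (ii)} Every downwards movable pair $(\mu_1,\mu)$ is upwards movable.
\item{\rm (iii)} For every $\epsilon\in(0,1)$, there is a uniformly insertion
tolerant $\nu$ satisfying {\rm(\ref{sandwich})}.
\end{description}
\end{proposition}

Fix $\alpha\in(0,1)$. For $T\subseteq S$, let $R_T\mu$ be the law obtained from
$\mu$ by replacing the coordinates in $T$ with independent Bernoulli$(\alpha)$
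variables. The following lemma is a variant of the standard comparison of an
insertion tolerant measure with a product measure.

\begin{lemma}\label{resample}
If $\mu$ is $\alpha$-insertion tolerant, then $R_T\mu\preceq\mu$ for every
$T\subseteq S$.
\end{lemma}
{\bf Proof.} Let $f$ be continuous and increasing, and let $\nabla_sf\ge0$ be
the increment of $f$ when coordinate $s$ is changed from $0$ to $1$. As
$\nabla_sf$ does not depend on $\sigma(s)$,
\[
\mu(f)-(R_{\{s\}}\mu)(f)=\mu\big((\sigma(s)-\alpha)\nabla_sf\big)\ge0 .
\]
This is the case $T=\{s\}$. Since $R_{\{s\}}$ preserves $\preceq$, the relation
$R_T\mu\preceq\mu$ implies
$R_{T\cup\{s\}}\mu=R_{\{s\}}R_T\mu\preceq R_{\{s\}}\mu\preceq\mu$. Induction
gives the lemma for finite $T$, and a weak limit gives it in general. $\Cox$

\medskip\noindent
The point is that thinning followed by a suitable sprinkling is the same as
resampling a random set. Noise is described in a similar way in the proof of
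\cite[Theorem 3.2]{BHS}, and the factor $1-\delta$ below appears, for the
all-zero event, in \cite[Lemma 5.1]{BHS}.

\medskip\noindent
{\bf Proof of Theorem \ref{sharp}.}
Let $t=\epsilon/(1-\alpha+\alpha\epsilon)\in(0,1)$. Let $T$ contain each site
independently with probability $t$, independently of the configuration.
Resampling $T$ acts independently on the sites. It turns a $0$ into a $1$ with
probability $t\alpha=\delta$, and a $1$ into a $0$ with probability
$t(1-\alpha)=\epsilon(1-\delta)$. These are also the transition probabilities
for $\epsilon$-thinning followed by $\delta$-sprinkling. By Lemma
\ref{resample},
\[
(\mu^{(-,\epsilon)})^{(+,\delta)}=\E[R_T\mu]\preceq\mu ,
\]
which is (\ref{key}). For $\mu=\pi_\alpha$ the two sides are equal, so $\delta$
cannot be increased.

Put $q=\pmax(\mu^{(-,\epsilon)})$. Thinning the relations
$\pi_p\preceq\mu\preceq\pi_1$ gives $(1-\epsilon)p\le q\le1-\epsilon$. By
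(\ref{key}) we have $\pi_q^{(+,\delta)}\preceq\mu$, whence
$(1-q)(1-\delta)\ge1-p$. Thus
\[
1-q\ge r:=(1-p)\Big(1+\frac{\alpha\epsilon}{1-\alpha}\Big),
\]
and (\ref{bounds}) follows.

The lower bound is attained by $\pi_p$. For the upper bound we use
\cite[Corollary 1.1]{LS}: if $k$ variables are conditionally i.i.d.\
Bernoulli$(W)$ given a random $W\in[0,1]$, then their joint law $\rho$
satisfies
\[
1-\pmax(\rho)=\big(\E(1-W)^k\big)^{1/k}.
\]
Let $w=((1-p)/(1-\alpha))^k$ and $\rho=w\pi_\alpha+(1-w)\pi_1$ on $\{0,1\}^k$.
Then $\rho$ is $\alpha$-insertion tolerant, $\pmax(\rho)=p$, and
\[
1-\pmax(\rho^{(-,\epsilon)})=\big(r^k+(1-w)\epsilon^k\big)^{1/k}
\le2^{1/k}\max\{r,\epsilon\}.
\]
Partition $S$ into sets of size $k$, and place independent samples from $\rho$
on them. This preserves $\alpha$-insertion tolerance and both values of
$\pmax$. Letting $k\to\infty$ completes the proof. $\Cox$

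\medskip\noindent
{\bf Proof of Proposition \ref{pairs}.}
Assume (i). If $\mu_1\preceq\mu^{(-,\epsilon)}$, then
$\mu_1^{(+,\delta)}\preceq(\mu^{(-,\epsilon)})^{(+,\delta)}\preceq\mu$ for some
$\delta>0$, which gives (ii).

Assume (ii), and apply it with $\mu_1=\mu^{(-,\epsilon)}$. For some $\delta>0$,
the measure $\nu=\mu_1^{(+,\delta)}$ satisfies (\ref{sandwich}). It is
uniformly insertion tolerant by (\ref{easy}), so (iii) holds.

Assume (iii). Given $\epsilon$, define $\epsilon'\in(0,1)$ by
$(1-\epsilon')^2=1-\epsilon$, and take a uniformly insertion tolerant $\nu$
with $\mu^{(-,\epsilon')}\preceq\nu\preceq\mu$. Then
$\mu^{(-,\epsilon)}\preceq\nu^{(-,\epsilon')}$. By (\ref{key}), applied to
$\nu$, there is a $\delta>0$ such that
\[
(\mu^{(-,\epsilon)})^{(+,\delta)}\preceq(\nu^{(-,\epsilon')})^{(+,\delta)}
\preceq\nu\preceq\mu .
\]
This is (i). $\Cox$

\section{Rigidity of downwards FKG measures}\label{rigidity}

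Let $\Lambda_n=\{1,\ldots,n\}^d$, and let $N_n$ be the number of $1$'s in
$\Lambda_n$. For a measure $\mu$ on $\{0,1\}^{\Z^d}$, define the polynomial
\[
G_n(u):=\mu(u^{N_n})=\mu^{(-,u)}(\sigma(\Lambda_n)\equiv0),\qquad 0\le u<1,
\]
where $\mu^{(-,0)}=\mu$. The two proofs in this section estimate the
logarithmic derivative of $G_n$. They rely on the following combination of
known results.

\begin{lemma}\label{known}
Let $\mu\ne\pi_1$ be translation invariant and downwards FKG. For every
$u\in[0,1)$, so is $\mu^{(-,u)}$, and
\[
\lim_{n\to\infty}G_n(u)^{1/n^d}=1-\pmax(\mu^{(-,u)})>0 .
\]
\end{lemma}
{\bf Proof.} Liggett \cite[Theorem 1.8(a)]{Lig} proved that a spin system on a
finite set with constant death rates and additive birth rates preserves the
downwards FKG property. Taking the birth rates to be zero, and applying this
to finite marginals, shows that $\nu=\mu^{(-,u)}$ is downwards FKG.

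The limit is contained in the proofs of \cite[Theorems 1.2 and 4.1]{LS}, and we
recall the argument. By association, every event $\{\sigma(V)\equiv0\}$ with
$V$ finite has positive probability. By the downwards FKG property,
\begin{equation}\label{mono}
\nu(\sigma(0)=1\,|\,\sigma(V)\equiv0,\sigma(U)\equiv1)\ge
\nu(\sigma(0)=1\,|\,\sigma(V)\equiv0)
\end{equation}
for disjoint finite $U,V\not\ni0$, whenever the left side is defined, and the
right side is decreasing in $V$. Let $\beta<1$ be the infimum of the right side
over finite sets $V$ of sites that precede $0$ lexicographically. Sequential
coupling gives $\pi_\beta\preceq\nu$. Writing $G_n(u)$ as a product of
conditional probabilities in lexicographic order gives
$G_n(u)^{1/n^d}\to1-\beta$. Since $G_n(u)\le(1-\pmax(\nu))^{n^d}$, it follows
that $\beta=\pmax(\nu)$. $\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{FKG}.}
Let $\theta=\mu(\sigma(0)=1)<1$. For $u\in(0,1)$ and finite $V\not\ni0$, put
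\[
a_u(V)=\mu^{(-,u)}(\sigma(0)=1\,|\,\sigma(V)\equiv0).
\]
This is decreasing in $V$ and at most $\theta$. By (\ref{mono}) and martingale
convergence, $\mu^{(-,u)}$ is $\inf_Va_u(V)$-insertion tolerant. Conversely,
$a_u(V)\ge\alpha_u$ for all $V$. Hence $\alpha_u=\inf_Va_u(V)$.

Differentiating $G_n$ gives
\[
(1-u)G_n'(u)=\sum_{x\in\Lambda_n}
\mu^{(-,u)}(\sigma(x)=1,\ \sigma(\Lambda_n\setminus x)\equiv0).
\]
With $V_{n,x}=(\Lambda_n-x)\setminus\{0\}$, it follows that
\[
\frac1{n^d}\,\frac{G_n'(u)}{G_n(u)}=\frac1{1-u}\cdot\frac1{n^d}
\sum_{x\in\Lambda_n}\frac{a_u(V_{n,x})}{1-a_u(V_{n,x})} .
\]
A fixed finite $V\not\ni0$ lies in $V_{n,x}$ for all but $o(n^d)$ sites $x$.
The right side therefore converges to $\alpha_u/((1-u)(1-\alpha_u))$. For
$u\le\epsilon$ it is bounded by $\theta/((1-\epsilon)(1-\theta))$. Integrating
over $(0,\epsilon)$, and using dominated convergence and Lemma \ref{known}, we
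obtain (\ref{formula}).

The implications (II$'$) $\Rightarrow$ (III$'$) $\Rightarrow$ (III) hold for
all measures by Theorem \ref{main}, whose proof does not use the present
theorem. Suppose that (II$'$) fails, say $\alpha_\epsilon=0$. For $u<\epsilon$
the measure $\mu^{(-,\epsilon)}$ is a thinning of $\mu^{(-,u)}$, so
$\alpha_u=0$ by (\ref{easy}). The integral in (\ref{formula}) then vanishes,
and $\mu$ is not rigid. $\Cox$

\medskip\noindent
The next proof applies the generator of the contact process to $u^{N_n}$. The
limiting case $u=0$ is the computation used in \cite{LS} and \cite{BF} to
disprove (II).

\medskip\noindent
{\bf Proof of Theorem \ref{contact}(a).}
Take $\mu=\mu_\lambda$. Let $M_n$ be the number of ordered pairs $(y,x)$ of
neighbours with $x\in\Lambda_n$, $\sigma(x)=0$ and $\sigma(y)=1$. Considering
the cases $y\in\Lambda_n$ and $y\notin\Lambda_n$ separately, we get
$M_n\le2dN_n+2dn^{d-1}$. For $u\in(0,1)$, the generator maps $u^{N_n}$ to
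\[
(1-u)\big(N_nu^{N_n-1}-\lambda M_nu^{N_n}\big).
\]
This function has mean zero, because $\mu$ is invariant. Hence
\[
G_n'(u)=\lambda\,\mu(M_nu^{N_n})\le2d\lambda\big(uG_n'(u)+n^{d-1}G_n(u)\big).
\]
For $\epsilon<1/(2d\lambda)$, integration yields
\[
0\le\log\frac{G_n(\epsilon)}{G_n(0)}\le
n^{d-1}\log\frac1{1-2d\lambda\epsilon}.
\]
Divide by $n^d$ and apply Lemma \ref{known} to get
$\pmax(\mu^{(-,\epsilon)})=\pmax(\mu)$. The endpoint
$\epsilon=1/(2d\lambda)$ follows because $\preceq$ is preserved under weak
limits. $\Cox$

\begin{remark}
{\rm For fixed $d$, the order $1/\lambda$ in Theorem \ref{contact}(a) is
correct. Indeed, $\pmax(\mu_\lambda)\ge1-2/\lambda$ for $\lambda\ge2$ by
\cite[Section 3]{LS}, while $\pmax(\mu_\lambda^{(-,\epsilon)})\le1-\epsilon$.
So the conclusion fails for $\epsilon>2/\lambda$.} $\Cox$
\end{remark}

\begin{remark}
{\rm By the proof of Lemma \ref{known}, the $\mu_\lambda$-probability of a $1$
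at a site, given all lexicographically earlier sites, is at least
$\pmax(\mu_\lambda)>0$. Thus the implication (II) $\Rightarrow$ (III) becomes
false if insertion tolerance is weakened to its one-sided version.} $\Cox$
\end{remark}

\section{Upwards movability for the contact process}\label{upwards}

We deduce Theorem \ref{contact}(b) from a result for general graphs.

\begin{theorem}\label{graph}
Consider the contact process on an infinite connected graph with degrees at
most $\Delta$. Let $0<\lambda_1<\lambda_2$, and suppose that for some $a>0$,
\begin{equation}\label{hole}
\mu_{\lambda_1}(\sigma(B)\equiv0)\le e^{-a|B|}\quad\mbox{for all finite }B.
\end{equation}
Then $\mu_{\lambda_1}^{(+,\delta)}\preceq\mu_{\lambda_2}$, where
\[
\delta=1-e^{-c(\lambda_2-\lambda_1)},\qquad
c=\frac{a}{2\lambda_2(1+\Delta\lambda_2)} .
\]
\end{theorem}

We will show that raising $\lambda$ increases the mean of any increasing
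function at least as fast as sprinkling at rate $c$ does. Comparing derivatives
in two parameters is an idea familiar from Aizenman and Grimmett \cite{AG}. In
place of their local modifications, we use a Lyapunov function of the set of
pivotal sites.

Fix a finite set $\Lambda$ of vertices. For $\eta\in\{0,1\}^\Lambda$, let
$\eta^x$ be $\eta$ with coordinate $x$ set to $1$. The contact process in
$\Lambda$, with all outside sites frozen at $1$, has generator
\[
Lg=\sum_mr_m(g\circ m-g),
\]
where $m$ runs over the following maps. In each case we call $x\in\Lambda$ the
{\bf target} of $m$.
\begin{itemize}
\item The {\bf death} at $x$ sets $\eta(x)$ to $0$. It has rate $r_m=1$.
\item For each neighbour $y\in\Lambda$ of $x$, an {\bf interior infection}
replaces $\eta(x)$ by $\max\{\eta(x),\eta(y)\}$. It has rate $r_m=\lambda$.
\item For each neighbour $y\notin\Lambda$ of $x$, a {\bf boundary infection}
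maps $\eta$ to $\eta^x$. It has rate $r_m=\lambda$.
\end{itemize}
This chain is irreducible, and its stationary law $\nu_\lambda$ is a smooth
function of $\lambda>0$. We use three standard facts about attractive spin
systems \cite[Sections II.2 and III.2]{IPS}: $\nu_\lambda$ is associated, it
dominates the restriction of $\mu_\lambda$ to $\Lambda$, and it converges to
$\mu_\lambda$ as $\Lambda$ increases to the whole graph.

For $B\subseteq\Lambda$, put
\[
H(B)=\nu_\lambda(\eta(B)\equiv0),\qquad F(B)=-\log H(B).
\]
For an increasing $g:\{0,1\}^\Lambda\to\{0,1\}$, put
\[
P_g(\eta)=\{x\in\Lambda:g(\eta)=0,\ g(\eta^x)=1\},\qquad
\Psi(g)=\sum_\eta\nu_\lambda(\eta)F(P_g(\eta)).
\]
Note that $\eta\equiv0$ on $P_g(\eta)$, and that $\Psi(g)=0$ if $g$ is
constant.

\begin{lemma}\label{diff}
For every increasing $f:\{0,1\}^\Lambda\to\{0,1\}$ and every $\lambda>0$,
\[
\Psi(f)\le2\lambda(1+\Delta\lambda)\,\frac{d}{d\lambda}\nu_\lambda(f).
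\]
\end{lemma}
{\bf Proof.} Write $\nu=\nu_\lambda$ and $K=1+\Delta\lambda$. Let
$L'=dL/d\lambda$, so that $L'g$ is the sum of $g\circ m-g$ over all infections
$m$.

\medskip\noindent
{\sc Step 1: properties of $F$.}
Stationarity gives $\nu(\eta(x)=1)\le\Delta\lambda\,\nu(\eta(x)=0)$, that is,
$H(\{x\})\ge1/K$. By association,
\begin{equation}\label{lip}
0\le F(B\cup\{x\})-F(B)\le\log K\le K .
\end{equation}
For a map $m$ with target $x$, define $B^m$ as follows. If $x\in B$ and $m$ is
a death, let $B^m=B\setminus\{x\}$. If $x\in B$ and $m$ is the interior
infection from $y$, let $B^m=B\cup\{y\}$. In all other cases let $B^m=B$. Put
$\partial_mF(B)=F(B^m)-F(B)$, and let $b(B)$ be the number of boundary
infections with target in $B$.

For these $b(B)$ maps, the event $\{(m\eta)(B)\equiv0\}$ is empty. For every
other map it equals $\{\eta(B^m)\equiv0\}$. Stationarity therefore gives
\[
\sum_mr_m\big(H(B^m)-H(B)\big)=\lambda b(B)H(B).
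\]
Dividing by $H(B)$ and using $-\log z\ge1-z$, we obtain
\begin{equation}\label{subh}
\sum_mr_m\,\partial_mF(B)\ge-\lambda b(B).
\end{equation}

\medskip\noindent
{\sc Step 2: pivotal sets.}
Let $g$ be increasing with values in $\{0,1\}$. Each $m$ is increasing, so
$g\circ m$ is a function of the same kind. We claim that
\begin{equation}\label{incl}
P_{g\circ m}(\eta)\supseteq\big(P_g(m\eta)\big)^m .
\end{equation}
Put $B=P_g(m\eta)$ and let $z\in B^m$. Then $B$ is nonempty, so $g(m\eta)=0$.
If $z\in B$, then $m$ is not the death at $z$, and hence
$m(\eta^z)\ge(m\eta)^z$. If $z\notin B$, then $m$ is the infection from $z$ to
some $x\in B$, and $m(\eta^z)\ge(m\eta)^x$. In either case $g(m(\eta^z))=1$,
which proves (\ref{incl}).

Next, for every death or interior infection $m$,
\begin{equation}\label{swap}
\partial_mF(P_g(m\eta))\ge\partial_mF(P_g(\eta))-K|g(m\eta)-g(\eta)| .
\end{equation}
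To see this, we may assume that $m\eta\ne\eta$. Let $x$ be the target of $m$,
and recall that $\partial_mF(B)=0$ when $x\notin B$.

If $m$ is a death, then $\eta=(m\eta)^x$, so $\partial_mF(P_g(\eta))=0$. The
left side of (\ref{swap}) vanishes unless $x\in P_g(m\eta)$. In that case it is
at least $-K$ by (\ref{lip}), while $g(\eta)-g(m\eta)=1$.

If $m$ is an interior infection, then $m\eta=\eta^x$, so the left side of
(\ref{swap}) is $0$. The term $\partial_mF(P_g(\eta))$ vanishes unless
$x\in P_g(\eta)$. In that case it is at most $K$ by (\ref{lip}), while
$g(m\eta)-g(\eta)=1$. This proves (\ref{swap}).

For boundary infections we have $\partial_mF\equiv0$, and
\begin{equation}\label{bdry}
\lambda b(P_g(\eta))=\sum_{m\ {\rm boundary}}r_m|g(m\eta)-g(\eta)| .
\end{equation}

\medskip\noindent
{\sc Step 3: the drift of $\Psi$.}
Since $F$ is increasing, (\ref{incl}) gives
\[
\Psi(g\circ m)\ge\nu\big[F(P_g(m\eta))\big]
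+\nu\big[\partial_mF(P_g(m\eta))\big].
\]
Stationarity, applied to the function $\eta\mapsto F(P_g(\eta))$, gives
\[
\sum_mr_m\big(\nu\big[F(P_g(m\eta))\big]-\Psi(g)\big)=0 .
\]
Combining these with (\ref{swap}), (\ref{subh}) and (\ref{bdry}), and using
$K\ge1$, we get
\[
\sum_mr_m\big(\Psi(g\circ m)-\Psi(g)\big)
\ge\sum_mr_m\,\nu\big[\partial_mF(P_g(m\eta))\big]
\ge-K\sum_mr_m\,\nu(|g\circ m-g|).
\]
Now $g\circ m-g$ is nonpositive for deaths and nonnegative for infections, and
$\nu(Lg)=0$. So deaths and infections contribute equally to the last sum, and
\begin{equation}\label{drift}
\sum_mr_m\big(\Psi(g\circ m)-\Psi(g)\big)\ge-2K\lambda\,\nu(L'g).
\end{equation}

\medskip\noindent
{\sc Step 4: integration.}
Let $(g_t)$ be the Markov chain on the finite set of increasing
$\{0,1\}$-valued functions which starts at $f$ and jumps from $g$ to $g\circ m$
at rate $r_m$. Since $\frac{d}{dt}\E g_t=L\,\E g_t$, we have
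$\E g_t=e^{tL}f$. Almost surely there will be a run of consecutive jumps
consisting of one death at each site of $\Lambda$, after which $g_t$ is a
constant function forever. Hence $\E\Psi(g_t)\to0$, and (\ref{drift}) gives
\[
\Psi(f)\le2K\lambda\int_0^\infty\nu(L'e^{tL}f)\,dt .
\]
Finally, let $\nu'=d\nu_\lambda/d\lambda$, a signed measure of total mass zero.
Differentiating $\nu L=0$ gives $\nu L'=-\nu'L$. Therefore the integral equals
\[
-\int_0^\infty\frac{d}{dt}\,\nu'(e^{tL}f)\,dt=\nu'(f),
\]
because $e^{tL}f$ converges to a constant. $\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{graph}.}
Let $Ag(\eta)=\sum_{x\in\Lambda}(g(\eta^x)-g(\eta))$. This is the generator of
sprinkling: $\nu(e^{sA}g)=\nu^{(+,1-e^{-s})}(g)$ for any measure $\nu$, and
$e^{sA}$ preserves increasing functions. If $g$ is increasing and
$\{0,1\}$-valued, then $Ag=|P_g|$.

For $\lambda\in[\lambda_1,\lambda_2]$, the measure $\nu_\lambda$ dominates the
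restriction of $\mu_{\lambda_1}$, so $F(B)\ge a|B|$ by (\ref{hole}). Lemma
\ref{diff} now gives
\[
\frac{d}{d\lambda}\nu_\lambda(g)\ge c\,\nu_\lambda(Ag)
\]
for all increasing $\{0,1\}$-valued $g$. Every increasing function is a
constant plus a nonnegative combination of such functions, so the inequality
holds for all increasing $g$. Consequently, for increasing $f$, the function
$\lambda\mapsto\nu_\lambda(e^{c(\lambda_2-\lambda)A}f)$ has nonnegative
derivative on $[\lambda_1,\lambda_2]$. Comparing its values at the endpoints
gives $\nu_{\lambda_1}^{(+,\delta)}\preceq\nu_{\lambda_2}$. Since $\delta$ does
not depend on $\Lambda$, we may let $\Lambda$ increase to the whole graph.
$\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{contact}(b).}
If $\lambda_2\le\lambda_c$, then $\mu_{\lambda_2}=\pi_0$, which dominates no
sprinkled measure. If $\lambda_2>\lambda_c$, choose $\lambda_0$ with
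$\max\{\lambda_1,\lambda_c\}<\lambda_0<\lambda_2$. As
$\pmax(\mu_{\lambda_0})>0$, the measure $\mu_{\lambda_0}$ satisfies
(\ref{hole}) for some $a>0$. Theorem \ref{graph} provides a $\delta>0$ with
$\mu_{\lambda_1}^{(+,\delta)}\preceq\mu_{\lambda_0}^{(+,\delta)}
\preceq\mu_{\lambda_2}$. $\Cox$

\section{Proof of the main result}\label{proofmain}

{\bf Proof of Theorem \ref{main}.}
The implications (I) $\Rightarrow$ (II) $\Rightarrow$ (II$'$) follow from
(\ref{easy}). If (II$'$) holds, then condition (iii) of Proposition \ref{pairs}
is satisfied with $\nu=\mu^{(-,\epsilon)}$, and this gives (III$'$).

The implication (III$'$) $\Rightarrow$ (III) is \cite[Lemma 6.2]{BHS}, and we
recall the reason. Let $p=\pmax(\mu)$ and suppose that
$\pi_p\preceq\mu^{(-,\epsilon)}$. Then $p\le1-\epsilon<1$, and (III$'$) gives
$\pi_{p+\delta(1-p)}\preceq\mu$, which is impossible. Finally, (III) implies
(IV), since $\pmax(\mu)>\pmax(\mu^{(-,\epsilon)})\ge0$ for rigid $\mu$.

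We turn to the converses. A translation invariant measure on $\{0,1\}^\Z$
satisfying (II) but not (I) is constructed in \cite[Theorem 3.2]{BHS}. Example
\ref{ex1} satisfies (II$'$) but not (II). Example \ref{ex2} fails (II$'$), and
it satisfies (III$'$) by Proposition \ref{pairs}. Example \ref{ex3} satisfies
(III) but not (III$'$). The measure in \cite[Theorem 4.2]{BHS} satisfies (IV)
but not (III), and so does the one in Theorem \ref{contact}(a) with $d=1$.
$\Cox$

\medskip\noindent
We end with a consequence for pairs. Its first statement was proved in
\cite[Corollary 6.4]{BHS} under the stronger hypothesis (I). A measure is
{\bf uniformly deletion tolerant} if it becomes uniformly insertion tolerant
when $0$'s and $1$'s are interchanged.

\begin{corollary}
If $\mu_2$ is uniformly insertion tolerant and $(\mu_1,\mu_2)$ is downwards
movable, then $(\mu_1,\mu_2)$ is upwards movable. If in addition to
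$\alpha(\mu_2)>0$ the measure $\mu_1$ is uniformly deletion tolerant, then the
two kinds of movability are equivalent for $(\mu_1,\mu_2)$.
\end{corollary}
{\bf Proof.} The first statement follows from Theorem \ref{main} and
Proposition \ref{pairs}. For the reverse direction, apply it after
interchanging $0$'s and $1$'s, which reverses $\preceq$ and exchanges thinning
with sprinkling. $\Cox$

\end{document}
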